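\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\U}{\mathcal{U}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title[An elementary proof of strict convexity for planar GJE]{An elementary proof of strict convexity for generated Jacobian equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rankin's theorem that, in two dimensions and under A3w, a $g$-convex function whose $g$-Monge--Amp\`ere measure is bounded below is strictly $g$-convex. If a support touches at two points, then the image of a strip of width $\epsilon$ beside the $g$-segment joining them has area $o(\epsilon)$. The argument compares supports with one another and needs only calculus. It uses no smooth approximation, Dirichlet problem or comparison principle. It also dispenses with the monotonicity condition A4w.
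\end{abstract}

\maketitle

\section{Introduction}
A generated Jacobian equation (GJE) prescribes the Jacobian of a map built from the one-jet of the unknown function:
\[ \det DY(\cdot,u,Du)=\psi(\cdot,u,Du). \]
Here $Y$ comes from a generating function $g$, as recalled in Section \ref{sec:gen}. Trudinger \cite{T14} introduced this class in order to treat optimal transport and near field optics together. Our aim is an elementary proof that in the plane the inequality
\[ \det DY(\cdot,u,Du)\geq c>0, \]
understood in the Alexandrov sense, forces $u$ to be strictly $g$-convex.

For the Monge--Amp\`ere equation this goes back to Alexandrov \cite{A} and Heinz \cite{H}. Figalli and Loeper \cite{FL} proved the dual statement, $C^1$ regularity under an upper bound, in optimal transport. The theorem for GJE is due to Rankin \cite[Theorem 1]{R}, and the only proof we know is the one given there and in \cite[\S4.5]{Rth}. It adapts an integral estimate of Trudinger and Wang \cite[Remark 3.2]{TW} to $C^2$ solutions. It then reaches Alexandrov solutions through the classical solvability of the Dirichlet problem, a comparison principle, and the $g$-convexity of contact sets and of small balls.

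We estimate the measure directly, and use none of these results. Suppose a support touches $u$ at both ends of a $g$-segment, and consider the supports at points of a strip of width $\epsilon$ on one side of the segment. Their values and tangential slopes on the segment agree up to $O(\epsilon)$. Their normal slopes agree up to $o(1)$, because of two distinct supports along the segment only the steeper can be a limit of supports from that side. So the image of the strip has area $o(\epsilon)$. Unlike the estimate in \cite{R}, this gives no explicit modulus of convexity. On the other hand it does not need the condition A4w, whose removal was raised as a question in \cite[\S4.5]{Rth}.

Several ingredients have precedents. Thin neighbourhoods of a contact set, and the steepest support along it, are familiar tools for convex functions; see Caffarelli \cite{C} and Mooney \cite{M}. The differential inequality behind our main lemma is a form of those of Kim and McCann \cite{KM}, Trudinger \cite{T14}, and Guillen and Kitagawa \cite{GK}. It is turned into gradient estimates in \cite{T14,GK,R}. Trudinger \cite{T20} and Loeper and Trudinger \cite{LT} freed the convexity theory from A4w by sliding $g$-affine functions vertically, and our function $\zeta$ records that sliding. What we add is the strip argument for general $g$, together with a derivation of the inequality that avoids the usual tensor calculation.

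Section \ref{sec:gen} contains the definitions and the statement. The main lemma is proved in Section \ref{sec:lemma} and the theorem in Section \ref{sec:proof}. The appendix, on which these proofs do not depend, discusses a convention about the domain of $g$ that is tacit in \cite{R}.

\section{Generating functions and $g$-convexity}\label{sec:gen}

\subsection{Generating functions}
We work in dimension two, with the following structure conditions.

\smallskip\noindent
\textbf{A0.} $g=g(x,y,z)$ belongs to $C^4(\overline\Gamma)$, where $\Gamma\subset\R^2\times\R^2\times\R$ is a bounded domain whose slices $\{z:(x,y,z)\in\Gamma\}$ are intervals.

\noindent
\textbf{A1.} For each $x$ the map $(y,z)\mapsto(g,g_x)(x,y,z)$ is injective.

\noindent
\textbf{A1$^*$.} For each $(y,z)$ the map $x\mapsto (g_y/g_z)(x,y,z)$ is injective.

\noindent
\textbf{A2.} $g_z<0$ and $\det(g_{xy}-g_z^{-1}g_{xz}\otimes g_y)\neq0$ on $\overline\Gamma$.
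\smallskip

By A2 the maps in A1 and A1$^*$ have Jacobians bounded away from zero. Hence $\U=\{(x,g,g_x)(x,y,z):(x,y,z)\in\Gamma\}$ is open, and the equations
\[ g(x,Y,Z)=u,\qquad g_x(x,Y,Z)=p \]
define $C^3$ functions $Y,Z$ of $(x,u,p)\in\U$ with bounded derivatives. The matrix $A(x,u,p)=g_{xx}(x,Y,Z)$ has bounded derivatives up to second order. The dual generating function is defined by $g(x,y,g^*(x,y,u))=u$. It is $C^4$ on an open set, and $g^*_y=-g_y/g_z$.

\subsection{$g$-convex functions}
Let $\Omega\subset\R^2$ be a domain and $u:\Omega\to\R$. A \emph{support} of $u$ at $x_0\in\Omega$ is a function $\ell=g(\cdot,y,z)$, with $\Omega\times\{(y,z)\}\subset\Gamma$, such that $\ell\leq u$ in $\Omega$ and $\ell(x_0)=u(x_0)$. We write $Y_u(E)$ and $Z_u(E)$ for the sets of $y$ and of $z$ occurring in supports at points of $E$. The function $u$ is \emph{$g$-convex} if it has a support at every point. It is \emph{strictly $g$-convex} if, in addition, no support touches it twice.

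\subsection{Domain convexity}
A curve $\gamma$ is a \emph{$g$-segment} with respect to $\ell_0=g(\cdot,y_0,z_0)$ if $(g_y/g_z)(\gamma(t),y_0,z_0)$ is a nonconstant affine function of $t$. By A1$^*$ and A2 it is an embedded $C^3$ arc with $\dot\gamma\neq0$. We call $\Omega$ \emph{$g$-convex} with respect to $\ell_0$ if any two of its points are joined by such a segment in $\Omega$.

\subsection{Conditions for regularity}
The essential hypothesis is the weak form of the condition of Ma, Trudinger and Wang \cite{MTW}.

\smallskip\noindent
\textbf{A3w.} $D_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l\geq0$ in $\U$ whenever $\xi\cdot\eta=0$.
\smallskip

\noindent
In \cite{R} one also assumes \textbf{A4w}, that $D_uA\geq0$ in $\U$.

Condition A3w is applied by integrating it along segments in $p$, so these segments must lie in $\U$. We adopt the usual convention.

\smallskip\noindent
\textbf{(S)} If $\ell_0$ is a support of $u$, $y\in Y_u(\Omega)$ and $x\in\Omega$, then $\zeta=g^*(x,y,\ell_0(x))$ is defined, and $(x,\ell_0(x),p)\in\U$ for all $p$ on the segment from $D\ell_0(x)$ to $g_x(x,y,\zeta)$.
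\smallskip

\noindent
This is the form given in \cite[Lemma 2.3]{T20} and \cite[Theorem 3.1]{LT} to a standing assumption of \cite[\S2]{T14}. It follows from the standing assumptions of \cite[Chapter 2]{Rth}. In \cite{R} a convention of this kind is not stated, but it is used, both in the Taylor expansions proving Lemma 1 there and through \cite[Lemma 2.3]{T14}. Appendix \ref{app} shows that the theorem is false with no such convention. It also shows that our proof works if (S) is replaced by A4w and exactly what those expansions require.

\subsection{Main result}

\begin{theorem}\label{thm}
Let $g$ satisfy A0, A1, A1$^*$, A2 and A3w. Let $u$ be $g$-convex on a domain $\Omega\subset\R^2$, with the convention \textup{(S)}, and suppose that for some $c>0$
\begin{equation}\label{eq:lower}
|Y_u(E)|\geq c|E|\qquad\text{for all Borel }E\subset\Omega.
\end{equation}
If $\Omega$ is $g$-convex with respect to each support of $u$, then $u$ is strictly $g$-convex.
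\end{theorem}

The last hypothesis holds in particular when $\Omega$ is $g$-convex with respect to $Y_u(\Omega)\times Z_u(\Omega)$, as assumed in \cite{R}. For the passage by duality from strict convexity to $C^1$ regularity we refer to \cite[\S5]{R}.

\section{Main lemma}\label{sec:lemma}
From now on $g$ and $u$ are as in Theorem \ref{thm}. The constants $C$ and $K$ depend only on $g$ and on the $g$-segment under consideration. We first record a quantitative form of A1.

\begin{lemma}\label{lem:jet}
For any two supports $\ell_0=g(\cdot,y_0,z_0)$ and $\ell=g(\cdot,y,z)$, and any $x\in\Omega$,
\[ |y-y_0|+|z-z_0|\leq C\big(|\ell(x)-\ell_0(x)|+|D\ell(x)-D\ell_0(x)|\big). \]
\end{lemma}
\begin{proof}
Take $\zeta$ as in (S). Since $|g_z|$ is bounded below, both $|\zeta-z|$ and $|g_x(x,y,\zeta)-D\ell(x)|$ are at most $C|\ell(x)-\ell_0(x)|$. Along the segment in (S) the map $(Y,Z)$ moves from $(y_0,z_0)$ to $(y,\zeta)$, and its derivative is bounded.
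\end{proof}

The main lemma is a Harnack inequality for the gap between two supports. It is the only place where A3w enters.

\begin{lemma}\label{lem:main}
Let $\gamma:[-2,2]\to\Omega$ be a $g$-segment with respect to a support $\ell_0=g(\cdot,y_0,z_0)$. Let $\ell=g(\cdot,y,z)$ be a support, and put $h=(\ell_0-\ell)\circ\gamma$. If $h(\pm2)\geq0$, then
\[ h\geq0\quad\text{and}\quad|h'|\leq Ch\qquad\text{on }[-1,1]. \]
\end{lemma}
\begin{proof}
Set $\zeta(t)=g^*(\gamma(t),y,\ell_0(\gamma(t)))$, so that $h=g(\gamma,y,\zeta)-g(\gamma,y,z)$. Then $h$ and $z-\zeta$ have the same sign and comparable size, and $|h'|\leq C(|z-\zeta|+|\zeta'|)$. It therefore suffices to show that $|\zeta'|\leq C(z-\zeta)$ on $[-1,1]$.

\smallskip
\emph{Step 1. We show that}
\begin{equation}\label{eq:ode}
\zeta''\geq-K|\zeta'|.
\end{equation}
Fix $t_0$ and write
\[ x=\gamma(t_0),\quad \xi=\dot\gamma(t_0),\quad u_0=\ell_0(x),\quad p_0=D\ell_0(x),\quad \eta=g_x(x,y,\zeta(t_0))-p_0. \]
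For $\lambda\in[0,1]$ and $t$ near $t_0$, convention (S) lets us define
\[ y_\lambda=Y(x,u_0,p_0+\lambda\eta),\qquad \zeta_\lambda(t)=g^*(\gamma(t),y_\lambda,\ell_0(\gamma(t))). \]
This is a $C^3$ function of $(t,\lambda)$, with $\zeta_0\equiv z_0$ and $\zeta_1=\zeta$. Differentiating the identity $g(\gamma,y_\lambda,\zeta_\lambda)=\ell_0(\gamma)$ twice at $t_0$ gives
\begin{equation}\label{eq:twice}
|g_z|\,\zeta_\lambda'=\lambda\,\xi\cdot\eta,\qquad
|g_z|\,\zeta_\lambda''=\phi(\lambda)+(2g_{xz}\cdot\xi+g_{zz}\zeta'_\lambda)\,\zeta'_\lambda,
\end{equation}
where
\[ \phi(\lambda)=\big[A(x,u_0,p_0+\lambda\eta)-A(x,u_0,p_0)\big]\xi\cdot\xi+\lambda\,\eta\cdot\ddot\gamma(t_0). \]
Since $\xi$ and $\eta$ are bounded, the last term in \eqref{eq:twice} is at most $C\lambda|\xi\cdot\eta|$ in absolute value.

Because $\gamma$ is a $g$-segment,
\[ \partial_\lambda\zeta_\lambda(t)\big|_{\lambda=0}=-\frac{g_y}{g_z}(\gamma(t),y_0,z_0)\cdot\partial_\lambda y_\lambda\big|_{\lambda=0} \]
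is affine in $t$. Thus $\zeta_\lambda''(t_0)=o(\lambda)$, and \eqref{eq:twice} yields $|\phi'(0)|\leq C|\xi\cdot\eta|$. Next, $\phi''=D_{p_kp_l}A_{ij}\xi_i\xi_j\eta_k\eta_l$. Replacing $\eta$ in this quadratic form by its component orthogonal to $\xi$ changes the value by at most $C|\xi\cdot\eta|$. So A3w gives $\phi''\geq-C|\xi\cdot\eta|$. As $\phi(0)=0$, we conclude that
\begin{equation}\label{eq:phi}
\phi(1)\geq-C|\xi\cdot\eta|.
\end{equation}
Now \eqref{eq:twice} with $\lambda=1$ gives \eqref{eq:ode}.

\smallskip
\emph{Step 2. Integration.} By \eqref{eq:ode}, $e^{Kt}\zeta'$ is nondecreasing wherever it is positive. So if $\zeta'(t)>0$, then $\zeta'\geq e^{-4K}\zeta'(t)$ on $[t,2]$. We integrate this and use $\zeta(2)\leq z$. If $\zeta'(t)<0$ we argue in the same way on $[-2,t]$. The result is
\[ (2-|t|)\,|\zeta'(t)|\leq e^{4K}\big(z-\zeta(t)\big)\qquad\text{whenever }\zeta'(t)\neq0. \]
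In particular $\zeta'=0$ on the set $\{\zeta>z\}$, which is therefore empty because $\zeta(-2)\leq z$. Hence the displayed inequality holds for every $t$.
\end{proof}

\section{Strict convexity in the plane}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Suppose a support $\ell_0$ touches $u$ at two points, and let $\gamma:[-2,2]\to\Omega$ be the $g$-segment with respect to $\ell_0$ that joins them. Every support $\ell$ satisfies $\ell\leq u=\ell_0$ at $\gamma(\pm2)$, so Lemma \ref{lem:main} applies to all supports. Let $\nu$ be a continuous unit normal along $\gamma$. For small $\epsilon$ the one-sided strip
\[ R_\epsilon=\{\gamma(t)+s\nu(t):|t|\leq1,\ 0<s\leq\epsilon\} \]
lies in $\Omega$ and has area at least $\epsilon/C$. Let $S_\epsilon$ be the set of $(y,z)$ for which $g(\cdot,y,z)$ is a support at some point of $R_\epsilon$. We show that $|Y_u(R_\epsilon)|=o(\epsilon)$, contradicting \eqref{eq:lower}.

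\smallskip
\emph{Step 1. Values and tangential slopes.} Let $\ell$ be a support at $\gamma(t)+s\nu(t)\in R_\epsilon$, and let $h=(\ell_0-\ell)\circ\gamma$. At that point $\ell=u\geq\ell_0$, and $g_x$ is bounded, so $h(t)\leq C\epsilon$. Lemma \ref{lem:main} and Gronwall's inequality give
\begin{equation}\label{eq:thin}
0\leq h\leq C\epsilon,\qquad |h'|\leq C\epsilon\qquad\text{on }[-1,1].
\end{equation}

\emph{Step 2. The diameter of $S_\epsilon$ tends to zero.} The sets $S_\epsilon$ are bounded and nested. So if the claim fails, there are sequences $(y_k,z_k)$ and $(\tilde y_k,\tilde z_k)$ in $S_{1/k}$ with different limits. The corresponding supports $\ell_k$ and $\tilde\ell_k$ converge in $C^1$ to functions $\ell,\tilde\ell\leq u$. By \eqref{eq:thin}, both limits equal $\ell_0$ on $\gamma([-1,1])$. Put
\[ N(t)=D(\tilde\ell-\ell)(\gamma(t))\cdot\nu(t),\qquad |t|\leq1. \]
Say $\ell_k$ touches $u$ at $\gamma(t_k)+s_k\nu(t_k)$, where $0<s_k\leq1/k$. Then
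\begin{align*}
\tilde\ell-\ell_k&=\ell_0-\ell_k\geq0&&\text{at }\gamma(t_k),\\
\tilde\ell-\ell_k&=\tilde\ell-u\leq0&&\text{at }\gamma(t_k)+s_k\nu(t_k).
\end{align*}
By the mean value theorem, $N\leq0$ at any limit point of $(t_k)$. Exchanging the two sequences shows that $N\geq0$ somewhere. Hence $N(t)=0$ for some $t$, and $\ell$ and $\tilde\ell$ have the same value and gradient at $\gamma(t)$. Lemma \ref{lem:jet}, applied to $\ell_k$ and $\tilde\ell_k$ at this point, gives $|y_k-\tilde y_k|+|z_k-\tilde z_k|\to0$, a contradiction.

\smallskip
\emph{Step 3. Area.} By Step 2, as $(y,z)$ runs through $S_\epsilon$ the normal slope $g_x(\gamma(0),y,z)\cdot\nu(0)$ stays in an interval of length $\omega(\epsilon)$, where $\omega(\epsilon)\to0$. Cover this interval by at most $1+\omega(\epsilon)/\epsilon$ intervals of length $\epsilon$. If two of our supports have normal slopes in the same small interval, then by \eqref{eq:thin} their values and gradients at $\gamma(0)$ differ by at most $C\epsilon$. By Lemma \ref{lem:jet} so do their parameters $y$. Thus $Y_u(R_\epsilon)$ is covered by at most $1+\omega(\epsilon)/\epsilon$ discs of radius $C\epsilon$, and
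\[ |Y_u(R_\epsilon)|\leq C\epsilon\,\big(\epsilon+\omega(\epsilon)\big)=o(\epsilon).\qedhere \]
\end{proof}

\appendix
\section{The convention on the domain}\label{app}

\subsection{The form implicit in \cite{R}}
The Taylor expansions in \cite[Appendix A]{R} vary $p$ and $u$ one at a time. Applied to two supports $\ell_0,\ell$, they require $\U$ to contain the polygonal path
\[ (x,\ell_0,D\ell_0)\to(x,\ell_0,D\ell)\to(x,\ell,D\ell). \]
Assume this and A4w in place of (S). We check that both lemmas survive, so that Section \ref{sec:proof} applies unchanged.

Lemma \ref{lem:jet} follows by integrating the derivative of $(Y,Z)$ along the path. For Lemma \ref{lem:main} take $\eta=D\ell(x)-D\ell_0(x)$. The proof of \eqref{eq:phi} used only that $(x,u_0,p_0+\lambda\eta)\in\U$, so it remains valid. At $t_0$ we have $h'=-\xi\cdot\eta$ and
\[ -h''=\phi(1)+\big[A(x,\ell,D\ell)-A(x,\ell_0,D\ell)\big]\xi\cdot\xi. \]
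By A4w, therefore, $h''\leq C(|h'|+h_+)$. On a component of $\{h<0\}$ the function $-h$ would satisfy \eqref{eq:ode} and vanish at the ends, which Step 2 of that lemma excludes. So $h\geq0$. For $\delta>0$ the function $w=-h'/(h+\delta)$ then satisfies $w'\geq w^2-C(|w|+1)$ on $[-2,2]$. If $|w|$ were large at a point of $[-1,1]$, then $w$ would blow up within unit time, forwards or backwards. Hence $|w|\leq C$ on $[-1,1]$, and we let $\delta\to0$.

\subsection{Some convention is necessary}
The following example satisfies A4w and every hypothesis of Theorem \ref{thm} except (S), but not the conclusion. Consider the U-shaped domain
\[ V=\{|y_1|<2,\ -4<y_2<1\}\setminus\{|y_1|\leq\tfrac12,\ y_2\geq-3\}. \]
Mollify the convex functions $\max\{\mp y_1,-10(y_2+2)\}$ by an even kernel of small support, and let $b$ equal the result where $\pm y_1\geq0$. Near $\overline V$ the function $b$ is smooth and locally convex, and it equals $-|y_1|$ where $y_2>-1$. Let
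\[ g(x,y,z)=x\cdot y+x_2^2\,b(y)-z,\qquad\Gamma=B_{2r}\times V\times(-1,1). \]
For small $r$ the maps $y\mapsto g_x$ and $x\mapsto g_y$ are small Lipschitz perturbations of the identity, so A0, A1, A1$^*$ and A2 hold. Here $A=2\beta\,e_2\otimes e_2$, where $\beta=b(Y)$ and $Y=p-2x_2\beta e_2$. Thus $A$ does not depend on $u$. Differentiating twice in $p$ in a direction $\eta$ gives
\[ (1+2x_2b_{y_2})\,\beta_{\eta\eta}=D^2b\,Y_\eta\cdot Y_\eta\geq0. \]
So A3w and A4w hold.

Fix such an $r$, and let $\Omega=B_r$ and $\delta=r/2$. For small $\kappa>0$, writing $s=q_1+\delta^2$, define
\[ U(q)=q_1+\kappa\big[s^2+(|q_2|+|s|/\delta-\delta)_+^2\big],\qquad u(x)=U(|x_1|-x_2^2,\,x_2). \]
The function $U$ is convex. On bounded sets its supporting planes have slope $e_1+O(\kappa)$. Composing them with the area preserving maps $x\mapsto(\pm x_1-x_2^2,x_2)$ gives supports of $u$ at all points with $\pm x_1\geq0$. These maps send $\{\pm x_1>0\}$ into $\{q_1>-q_2^2\}$. That set misses the rhombus $\{|q_2|+|s|/\delta\leq\delta\}$, outside which $\det D^2U=4\kappa^2$ almost everywhere. Hence \eqref{eq:lower} holds with $c=4\kappa^2$.

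Now let $\ell=g(\cdot,y,z)$ be any support, touching at $\bar x$. The Lipschitz constant of $u-|x_1|+x_2^2$ is $O(\kappa)$. Comparing slopes at $\bar x$ shows that $|y_1|\leq1+O(\kappa)$ and that $y_2$ is small. So $b(y)=-|y_1|$ and $y_2=-2\bar x_2(1-|y_1|)+O(\kappa)$. If $\bar x_1\neq0$, the same comparison gives $|y_1|=1+O(\kappa)$. If $\bar x_1=0$, this follows because on the $x_2$-axis
\[ 0\leq u-\ell=-(1-|y_1|)(x_2-\bar x_2)^2+O(\kappa). \]
Thus $y=\pm e_1+O(\kappa)$. In particular $Y_u(\Omega)$ is compactly contained in $V$, and for such $y$ we have $g_y/g_z=-(x_1\mp x_2^2,x_2)$. These maps send $B_r$ to convex sets when $r$ is small, so $\Omega$ is $g$-convex with respect to $Y_u(\Omega)\times Z_u(\Omega)$. Yet the support $g(x,e_1,0)=x_1-x_2^2$ touches $u$ at both $(0,\delta)$ and $(0,-\delta)$.

\end{document}
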